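\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}

\title[On Chern classes of irreducible representations]{On the orders of the Chern classes of irreducible representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, at every prime and in every degree, the best possible bounds for the orders of the Chern classes and Newton classes of an irreducible representation $V$ of a finite group $G$ in terms of the integer $|G|/\dim V$, extending Gallagher's theorem on the determinant.
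\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Frobenius, the degree of an irreducible complex character $\chi$ of a finite group $G$ divides $|G|$. Gallagher \cite{Ga} discovered that the quotient $|G|/\chi(1)$ also controls the determinant of $\chi$, which is its first Chern class: the order of $\det\chi$ divides $2|G|/\chi(1)$. The orders of the higher Chern classes were bounded by Grothendieck \cite{Gr} in terms of a field of definition, and Eckmann and Mislin \cite{EM} found the optimal bounds of that kind. As far as we know, Gallagher's theorem has had no counterpart for $c_k$ with $k>1$.

The aim of this note is to find this counterpart in all degrees, with the optimal constants. We have not seen the question recorded as a conjecture, and its answer turns out to require only classical tools. The method is to regard $|G|/\chi(1)$ as a congruence number for the centre of the group ring. As such it bounds a different, and the bound passes from the field of values of $\chi$ to its characteristic classes.

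Write
$$\eta_\chi:=|G|/\chi(1).$$
For $k\geq 1$, let $c_k(\chi)\in H^{2k}(G,\Z)$ be the $k$-th Chern class of a representation affording $\chi$. Let $s_k(\chi)\in H^{2k}(G,\Z)$ be its $k$-th Newton class, that is, the $k$-th power sum of the Chern roots. The arithmetic input is the following statement.

\begin{thm}\label{thm1}
Let $\chi$ be an irreducible character of a finite group. Then the values of $\chi$ lie in the field of $\eta_\chi$-th roots of unity.
\end{thm}

For solvable groups this is due to Cram \cite{Cr}. In general it is a weak form of the conjecture of Wilde \cite{Wi} that the order of $g$ divides $\eta_\chi$ whenever $\chi(g)\neq 0$; see \cite{WA} for recent work around that conjecture. We neither use nor prove Wilde's conjecture. Our argument refines the fact that a congruence number annihilates a module of K\"ahler differentials, which is familiar from Hida's theory of congruence modules for Hecke algebras (see for instance \cite[\S 2.1]{Ur}).

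To state the main result, we define for positive integers $k$ and $n$
$$S_k(n):=\lcm\Big(n,\prod_{(p-1)\mid k}p\Big),\qquad
C_k(n):=S_k(n)\cdot\prod_{p\mid S_k(n)}p^{v_p(k)},$$
where $p$ runs over primes.

\begin{thm}\label{thm2}
Let $\chi$ be an irreducible character of a finite group $G$. For every $k\geq 1$, we have in $H^{2k}(G,\Z)$
\begin{itemize}
\item[(i)] $S_k(\eta_\chi)\cdot s_k(\chi)=0$,
\item[(ii)] $C_k(\eta_\chi)\cdot c_k(\chi)=0$.
\end{itemize}
\end{thm}

Thus $c_1(\chi)$ is killed by $\lcm(2,\eta_\chi)$, which contains Gallagher's theorem, and $c_2(\chi)$ is killed by $2\lcm(6,\eta_\chi)$. The number $C_k(1)$ is the bound of Eckmann and Mislin for rational representations. Once Theorem \ref{thm1} is known, part (ii) follows from the methods of \cite{Gr} and \cite{EM}, apart from a question of Schur indices at the prime $2$. For the Newton classes, Grothendieck's argument would lose a factor $k$. We remove it by means of an induction theorem.

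No further improvement is possible.

\begin{thm}\label{thm3}
Let $p$ be a prime, and let $a\geq 0$ and $k\geq 1$. There exist a finite metabelian group $G$ and an irreducible character $\chi$ of $G$ with $v_p(\eta_\chi)=a$ such that
\begin{itemize}
\item[(i)] the order of $s_k(\chi)$ has the same $p$-part as $S_k(\eta_\chi)$,
\item[(ii)] the order of $c_k(\chi)$ has the same $p$-part as $C_k(\eta_\chi)$.
\end{itemize}
\end{thm}

It\^o sharpened the theorem of Frobenius by showing that $\chi(1)$ divides the index of every abelian normal subgroup. This refinement also extends to characteristic classes.

\begin{thm}\label{thm4}
Let $A$ be an abelian normal subgroup of $G$ of exponent $e$. Then Theorem \ref{thm2} remains true with $e\,[G:A]/\chi(1)$ in place of $\eta_\chi$.
\end{thm}

Section 2 compares $\eta_\chi$ with the different of the field of values of $\chi$ and proves Theorem \ref{thm1}. In Section 3 we deduce the shape of the restriction of $\chi$ to a Sylow subgroup, bound the characteristic classes of such restrictions, and construct the extremal examples.

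\tableofcontents

\noindent
{\bf Notations.}
The letter $p$ denotes a prime, possibly $2$, and $v_p$ is the valuation of $\overline{\Q}_p$ with $v_p(p)=1$. We fix an embedding of $\overline{\Q}\subset\C$ into $\overline{\Q}_p$. The ring of integers of a finite extension $L$ of $\Q_p$ is $O_L$, and $\mu_n$ is the group of $n$-th roots of unity. For a finite group $G$, we write $\Irr(G)$ for the set of irreducible complex characters and $R(G)$ for the ring of virtual characters. The map $s_k\colon R(G)\to H^{2k}(G,\Z)$ is additive. The Bernoulli numbers $B_i$ are normalized by $B_1=-1/2$.

\section{Congruence numbers of irreducible characters}

\subsection{Central elements and traces}\label{central}
Let $\chi\in\Irr(G)$ and put $\eta=\eta_\chi$. The primitive central idempotent attached to $\chi$ is
$$e_\chi=\eta^{-1}\sum_{g\in G}\chi(g)g^{-1}.$$
Let $\omega_\chi$ be the corresponding character of the centre of the group algebra. Its value on the sum of the conjugates of $g$ is
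\begin{equation}\label{omega}
\frac{\eta\,\chi(g)}{|C_G(g)|},
\end{equation}
and this number is an algebraic integer.

Fix a prime $p$. Let $n'$ be the prime-to-$p$ part of $|G|$, let $F:=\Q_p(\mu_{n'})$, and let $L$ be the field generated over $F$ by the values of $\chi$. Then $F/\Q_p$ is unramified and $L\subset F(\mu_{p^\infty})$. In particular, $L/F$ is abelian and totally ramified.

\begin{lem}\label{trace}
Let $y\in L$ satisfy $\Tr_{L/F}(y\chi(g))\in O_F$ for all $g\in G$. Then $\eta y\in O_L$.
\end{lem}

\begin{proof}
The element
$$z:=\sum_{g\in G}\Tr_{L/F}(y\chi(g))\,g^{-1}
=\eta\sum_{\sigma\in\Gal(L/F)}\sigma(y)\,e_{\sigma\circ\chi}$$
is an $O_F$-linear combination of class sums, so $\omega_\chi(z)$ is integral. The characters $\sigma\circ\chi$ are pairwise distinct, because the values of $\chi$ generate $L$ over $F$. Hence $\omega_\chi(z)=\eta y$.
\end{proof}

Taking for $y$ a generator of the inverse different $\dd_{L/F}^{-1}$, we see that $\eta$ annihilates $\Omega_{O_L/O_F}\cong O_L/\dd_{L/F}$. This is not quite enough when $p=2$, and we shall make a better choice of $y$ in \S\ref{proof1}.

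\subsection{A lower bound for the different}

\begin{lem}\label{different}
Let $F/\Q_p$ be finite and unramified, and let $L\neq F$ be a finite extension of $F$ inside $F(\mu_{p^\infty})$. Let $r$ be the least integer such that $L\subset F(\mu_{p^r})$. Then $v_p(\dd_{L/F})>r-2$.
\end{lem}

\begin{proof}
View the character group $X$ of $\Gal(L/F)$ as a group of characters of $\Z_p^\times$. Let $X_j\subset X$ be the subgroup of characters of conductor dividing $p^j$. By the conductor--discriminant formula \cite[Ch.~VI, \S 3]{Se}, $v_p(\dd_{L/F})$ is the average over $X$ of the exponent of the conductor. Therefore
$$r-v_p(\dd_{L/F})=\sum_{j=0}^{r-1}\frac{1}{[X:X_j]}.$$
Put $j_0=1$ if $p$ is odd and $j_0=2$ if $p=2$. For $j<j_0$ the group $X_j$ is trivial, so these terms contribute at most $j_0/|X|\leq 1$. Now let $j_0\leq j<r$. The group $X$ contains a character of conductor $p^r$, and its restriction to $1+p^j\Z_p$ has order $p^{r-j}$. Thus $[X:X_j]\geq p^{r-j}$, and these terms contribute less than $\sum_{i\geq1}p^{-i}\leq 1$.
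\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{proof1}
Keep the notation of \S\ref{central} and put $a=v_p(\eta)$. We claim that $L\subset F(\mu_{p^a})$.

Let $L':=L\cap F(\mu_{p^a})$. If the order of $g$ is not divisible by $p^{a+1}$, then $\chi(g)\in O_{L'}$. Otherwise $p^{a+1}$ divides $|C_G(g)|$, and the integrality of \eqref{omega} gives $\chi(g)\in pO_L$. Hence
\begin{equation}\label{values}
\chi(g)\in O_{L'}+pO_L\qquad\text{for all } g\in G.
\end{equation}

Suppose that $L\neq L'$. Let $\pi$ be a uniformizer of $L$, let $\Phi$ be its minimal polynomial over $L'$, and let $\delta\in L'$ generate $\dd_{L'/F}$. Since $L/L'$ is totally ramified, we have $O_L=O_{L'}[\pi]$, and
$$y_0:=\frac{1}{\delta\,\Phi'(\pi)}$$
generates $\dd_{L/F}^{-1}$. As $\deg\Phi\geq 2$, Euler's formula gives $\Tr_{L/L'}(y_0)=0$; see \cite[Ch.~III, \S 6]{Se}. So for $x'\in O_{L'}$ and $x\in O_L$ we get
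$$\Tr_{L/F}\big(p^{-1}y_0(x'+px)\big)=\Tr_{L/F}(y_0x)\in O_F.$$
By \eqref{values}, Lemma \ref{trace} applies to $y=p^{-1}y_0$ and yields
$$a\geq 1+v_p(\dd_{L/F}).$$
On the other hand, $L\not\subset F(\mu_{p^a})$, so Lemma \ref{different} applies with $r\geq a+1$ and gives $v_p(\dd_{L/F})>a-1$. This contradiction proves the claim.

The claim means that $\chi$ is fixed by every automorphism of $\Q(\mu_{|G|})$ which is trivial on $\mu_{n'}$ and on $\mu_{p^a}$. As $p$ varies, these automorphisms generate $\Gal(\Q(\mu_{|G|})/\Q(\mu_\eta))$. \qed

\section{Induction and characteristic classes}

\subsection{Monomial characters of $p$-groups}
In this section, $q$ denotes a power of $p$, possibly equal to $1$.

\begin{defi}
For a finite $p$-group $P$, let $M_q(P)\subset R(P)$ be the subgroup generated by the characters $\Ind_Q^P\lambda$, where $Q$ is a subgroup of $P$ and $\lambda\colon Q\to\mu_q$ is a homomorphism.
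\end{defi}

The groups $M_q(P)$ increase with $q$. They are preserved by induction and inflation, and by Mackey's formula also by restriction. The next lemma is a form of Roquette's theorem \cite{Ro}. We include the short proof.

\begin{lem}\label{monomial}
Assume $q>2$. Every $x\in R(P)$ with values in $\Q(\mu_q)$ belongs to $M_q(P)$.
\end{lem}

\begin{proof}
Let $\Gamma=\Gal(\Q(\mu_{p^\infty})/\Q(\mu_q))=1+q\Z_p$. For $\varphi\in\Irr(P)$, let $T(\varphi)$ be the sum of the distinct $\Gamma$-conjugates of $\varphi$. Since $x$ is an integral combination of such sums, it is enough to show that $T(\varphi)\in M_q(P)$. We argue by induction on $|P|$. Conjugate characters have the same kernel, so we may assume that $\varphi$ is faithful.

Suppose first that $P$ is cyclic. If $|P|\leq q$, there is nothing to prove. Otherwise the conjugates $\varphi^t$, with $t\equiv 1\bmod q$, are exactly the linear characters which agree with $\varphi$ on the subgroup $D$ of order $q$. Thus $T(\varphi)=\Ind_D^P(\varphi|_D)$.

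Suppose next that $P$ has a non-cyclic abelian normal subgroup. Then it has a non-cyclic elementary abelian normal subgroup $E$. Let $\theta$ be a constituent of $\varphi|_E$, and let $Q$ be its stabilizer in $P$. As $\varphi$ is faithful and $E$ is not cyclic, we have $Q\neq P$. By Clifford theory, induction is a bijection from the irreducible characters of $Q$ above $\theta$ to those of $P$ above $\theta$. The group $\Gamma$ fixes $\theta$, so it acts on both sets, compatibly with this bijection. Writing $\varphi=\Ind_Q^P\varphi_0$, we obtain $T(\varphi)=\Ind_Q^PT(\varphi_0)$, and the induction hypothesis applies.

In the remaining case, $p=2$ and $P$ is dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Go}. It has a cyclic subgroup $C$ of index $2$ and order at least $4$, on which $P/C$ acts by $u\mapsto u^b$ with $b\equiv-1\bmod 4$. Moreover $\varphi=\Ind_C^P\lambda$ with $\lambda$ faithful. An element $t\in\Gamma$ fixes $\varphi$ if and only if $\lambda^t\in\{\lambda,\lambda^b\}$. Since $t\equiv 1\bmod 4$, this happens if and only if $\lambda^t=\lambda$. Hence $T(\varphi)=\Ind_C^PT(\lambda)$, and we conclude by the cyclic case.
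\end{proof}

\subsection{Restriction to $p$-subgroups}
Lemma \ref{monomial} fails for $q=2$, as the quaternion group shows. For $q\leq 2$ we use instead two classical facts of block theory about a character $\chi\in\Irr(G)$.
\begin{itemize}
\item[(B1)] If $v_p(\eta_\chi)=a\leq 1$, then the defect groups of the $p$-block of $\chi$ have order $p^a$; see \cite{BF}.
\item[(B2)] The character $\chi$ vanishes on every $p$-element which lies in no defect group of its block; see \cite[Ch.~5]{Na}.
\end{itemize}

\begin{prop}\label{sylow}
Let $\chi\in\Irr(G)$ and let $q$ be the $p$-part of $\eta_\chi$. Then $\chi|_P\in M_q(P)$ for every $p$-subgroup $P$ of $G$.
\end{prop}

\begin{proof}
By Theorem \ref{thm1}, the values of $\chi|_P$ lie in
$\Q(\mu_{p^\infty})\cap\Q(\mu_{\eta_\chi})=\Q(\mu_q)$.
For $q>2$ we can therefore apply Lemma \ref{monomial}.

A virtual character of $P$ which vanishes outside the identity is an integral multiple of the regular character, as one sees from its scalar product with the trivial character. It then belongs to $M_1(P)$. Together with (B1) and (B2), this settles the case $q=1$.

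Let $q=2$. By (B1) and (B2), $\chi|_P$ vanishes on the elements of order greater than $2$. Let $t\in P$ be an involution. Then $\chi(t)\in\Z$, and the integrality of \eqref{omega} shows that
$$n_t:=2\chi(t)/|C_P(t)|$$
is an integer. The character $\Ind_{\langle t\rangle}^P1$ takes the value $|C_P(t)|/2$ on the $P$-conjugates of $t$, and vanishes on the other non-trivial elements. Let $t$ run over representatives of the classes of involutions of $P$. Then
$$\chi|_P-\sum_t n_t\Ind_{\langle t\rangle}^P1$$
vanishes outside the identity. Hence $\chi|_P\in M_1(P)\subset M_2(P)$.
\end{proof}

\subsection{Newton classes and Chern classes}
For a positive integer $t$, let $\psi^t$ be the Adams operation on $R(P)$, given by $(\psi^tx)(g)=x(g^t)$. The splitting principle gives
\begin{equation}\label{adams}
c_k(\psi^tx)=t^kc_k(x),\qquad s_k(\psi^tx)=t^ks_k(x).
\end{equation}
These identities are the source of Grothendieck's bounds.

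The following lemma is the case of $p$-groups of the Riemann--Roch formula of Evens and Kahn \cite{EK}, in a weak form which is easy to prove directly.

\begin{lem}\label{RR}
Let $Q$ be a subgroup of a $p$-group $P$, and let $y\in R(Q)$. Then
$$\Delta_Q^P(y):=s_k(\Ind_Q^Py)-\cor_Q^Ps_k(y)$$
is killed by $p$.
\end{lem}

\begin{proof}
Suppose that $[P:Q]=p$, so that $Q$ is normal. Both terms of $\Delta_Q^P(y)$ restrict on $Q$ to $\sum_{g\in P/Q}s_k(y^g)$. Hence
$p\,\Delta_Q^P(y)=\cor_Q^P\res_Q^P\Delta_Q^P(y)=0$.
For $Q\subset Q'\subset P$ we have
$$\Delta_Q^P(y)=\Delta_{Q'}^P(\Ind_Q^{Q'}y)+\cor_{Q'}^P\Delta_Q^{Q'}(y),$$
so the general case follows by induction on the index.
\end{proof}

We also need the theorem of Eckmann and Mislin \cite{EM} for the field $\Q$:
\begin{itemize}
\item[(EM)] The $k$-th Chern class of a representation of a finite group which is realizable over $\Q$ is killed by $2$ if $k$ is odd, and by the denominator of $B_k/k$ if $k$ is even.
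\end{itemize}
By von Staudt's theorem, this number equals $\prod_{(p-1)\mid k}p^{1+v_p(k)}=C_k(1)$ in both cases.

\begin{prop}\label{classes}
Let $x\in M_q(P)$ be the character of a representation of $P$. Then $s_k(x)$ is killed by the $p$-part of $S_k(q)$, and $c_k(x)$ is killed by the $p$-part of $C_k(q)$.
\end{prop}

\begin{proof}
Recall that $H^{2k}(P,\Z)$ is a finite $p$-group.

If $\lambda\colon Q\to\mu_q$ is a homomorphism, then $s_k(\lambda)=c_1(\lambda)^k$ is killed by $q$. By Lemma \ref{RR} and the additivity of $s_k$, the class $s_k(x)$ is killed by $\max(p,q)$. This is the $p$-part of $S_k(q)$, unless $q=1$ and $p-1$ does not divide $k$. In that case $x$ has rational values, so $\psi^tx=x$ for a primitive root $t$ modulo $p$. Since $t^k-1$ is prime to $p$, \eqref{adams} gives $s_k(x)=0$.

We turn to $c_k(x)$. If $q>2$, then $x$ is fixed by $\psi^{1+q}$. So $c_k(x)$ is killed by $(1+q)^k-1$, whose $p$-part is $q\,p^{v_p(k)}$. This is the $p$-part of $C_k(q)$.

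If $q\leq 2$, then $x$ is a difference of characters of two $\Q[P]$-modules. Distinct simple $\Q[P]$-modules have no complex constituent in common, and $x$ is a true character. Hence $x$ is itself the character of a $\Q[P]$-module. As $C_k(2)=C_k(1)$, the assertion follows from (EM).
\end{proof}

\subsection{Extremal examples}\label{examples}
Let $q=p^a$ and $m=p^r$ with $r\geq 1$. Let $C$ be a cyclic group of order $qm$, let $D$ be its subgroup of order $q$, and let $\varepsilon$ be a faithful linear character of $C$. Choose a prime $\ell\equiv 1\bmod m$, and let $C$ act on the additive group $\F_\ell$ through an embedding $C/D\hookrightarrow\F_\ell^\times$. For a non-trivial character $\theta$ of $\F_\ell$, put
$$G_r:=\F_\ell\rtimes C,\qquad
\chi_r:=\Ind_{\F_\ell\times D}^{G_r}(\theta\times\varepsilon|_D).$$
The group $C/D$ acts freely on the non-trivial characters of $\F_\ell$. So $\chi_r$ is irreducible of degree $m$, and $\eta_{\chi_r}=\ell q$. Moreover
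\begin{equation}\label{restriction}
\chi_r|_C=\Ind_D^C(\varepsilon|_D)=\sum_{j=0}^{m-1}\varepsilon^{1+qj}.
\end{equation}
Define
$$\beta_k:=\sum_{i=0}^k\binom ki q^iB_i=q^kB_k(1/q),$$
where $B_k(X)$ is the $k$-th Bernoulli polynomial.

\begin{lem}\label{orders}
Assume that $\beta_k\neq 0$ and $v_p(\beta_k)\leq 0$. For all large $r$, the restrictions of $s_k(\chi_r)$ and $c_k(\chi_r)$ to $C$ have orders
$$p^{a-v_p(\beta_k)}\qquad\text{and}\qquad p^{a-v_p(\beta_k)+v_p(k)}$$
respectively.
\end{lem}

\begin{proof}
Let $\sigma_i(m)$ and $e_i(m)$ be the $i$-th power sum and the $i$-th elementary symmetric function of the integers $1+qj$, $0\leq j<m$. The group $H^{2k}(C,\Z)$ is cyclic of order $p^{a+r}$, generated by $u^k$, where $u=c_1(\varepsilon)$. By \eqref{restriction}, the two restrictions are $\sigma_k(m)u^k$ and $e_k(m)u^k$.

By Bernoulli's summation formula, $\sigma_i(m)$ is a polynomial in $m$ with rational coefficients, with constant term $0$ and linear coefficient $\beta_i$. By Newton's identities, $e_k(m)$ is also a polynomial in $m$ with constant term $0$, and its linear coefficient is $(-1)^{k-1}\beta_k/k$. Since $m=p^r$ tends to $0$ in $\Z_p$, we have for large $r$
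$$v_p(\sigma_k(m))=r+v_p(\beta_k),\qquad
v_p(e_k(m))=r+v_p(\beta_k)-v_p(k).$$
The lemma follows.
\end{proof}

\subsection{Proof of the main theorems}

\subsubsection{Proof of Theorems \ref{thm2} and \ref{thm4}}
Theorem \ref{thm2} is the case $A=1$ of Theorem \ref{thm4}, so we prove the latter. Put $n=e\,[G:A]/\chi(1)$.

Let $\theta$ be a constituent of $\chi|_A$, of order $o(\theta)$, and let $T$ be its stabilizer in $G$. By Clifford theory, $\chi=\Ind_T^G\varphi$, where $\varphi$ is inflated from an irreducible character $\bar\varphi$ of $\bar T:=T/\ker\theta$. We have
$$\eta_{\bar\varphi}=\frac{o(\theta)\,[T:A]}{\varphi(1)}
=\frac{o(\theta)\,[G:A]}{\chi(1)}.$$
Since $o(\theta)$ divides $e$, the number $n$ is an integral multiple of $\eta_{\bar\varphi}$.

Let $P$ be a Sylow $p$-subgroup of $G$, and let $q$ be the $p$-part of $n$. By Proposition \ref{sylow} for $\bar T$ and inflation, $\varphi|_Q\in M_q(Q)$ for every $p$-subgroup $Q$ of $T$. Mackey's formula then gives $\chi|_P\in M_q(P)$.

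Restriction to $P$ is injective on the $p$-primary part of $H^{2k}(G,\Z)$. Also, $S_k(n)$ and $C_k(n)$ have the same $p$-parts as $S_k(q)$ and $C_k(q)$. By Proposition \ref{classes}, the $p$-primary components of $S_k(n)s_k(\chi)$ and $C_k(n)c_k(\chi)$ therefore vanish. This holds for every $p$, which completes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm3}}
Put $q=p^a$. If $q=1$ and $p-1$ does not divide $k$, both bounds are prime to $p$, and the trivial group is an example. In the other cases, Theorem \ref{thm2} shows that it suffices to find a subgroup on which the restrictions of the two classes have the required orders.

In the following three cases, this is achieved by Lemma \ref{orders} for the metabelian group $G_r$ with $r$ large.
\begin{itemize}
\item[(a)] $q>2$. We have $v_p(qB_1)\geq 1$, and $v_p(q^iB_i)\geq ai-1\geq 1$ for $i\geq 2$. Hence $v_p(\beta_k)=0$, and the orders are $q$ and $q\,p^{v_p(k)}$.
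\item[(b)] $q=2$ and $k$ is even. Then $\beta_k=(2-2^k)B_k$ is a $2$-adic unit, since $v_2(B_k)=-1$. The orders are $2$ and $2^{1+v_2(k)}$.
\item[(c)] $q=1$, $k$ is even and $p-1$ divides $k$. Then $\beta_k=B_k$ has valuation $-1$. The orders are $p$ and $p^{1+v_p(k)}$.
\end{itemize}

There remains the case where $p=2$, $q\leq 2$ and $k$ is odd. Both bounds then have $2$-part equal to $2$. If $q=2$, let $\chi'$ be the non-trivial character of $G'=\Z/2\Z$. If $q=1$, let $\chi'$ be the irreducible character of degree $2$ of the symmetric group $G'$ on three letters. In both cases the $2$-part of $\eta_{\chi'}$ is $q$, and the restriction of $\chi'$ to a subgroup $C$ of order $2$ contains the sign character exactly once.

Choose $d=2^h-1\geq k$ and an odd prime $\ell\equiv 1\bmod d$. Let $G''$ be the semidirect product of $\F_\ell$ by the subgroup of order $d$ of $\F_\ell^\times$. It has odd order and an irreducible character $\chi''$ of degree $d$. The character $\chi=\chi'\times\chi''$ of the metabelian group $G'\times G''$ is irreducible, and the $2$-part of $\eta_\chi$ is $q$. Its restriction to $C$ is the sum of $d$ copies of the sign character and of trivial characters. If $u$ generates $H^2(C,\Z)$, then $s_k(\chi)$ and $c_k(\chi)$ restrict to $d\,u^k$ and $\binom dk u^k$. Both coefficients are odd, so both restrictions have order $2$. \qed

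\end{document}
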